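\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\vx}[1]{\langle #1\rangle}

\title{Interval Queries on Cube-free Median Graphs\\ via Chains of Halfspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let the vertices of an $n$-vertex cube-free median graph carry elements of a commutative semigroup. An \emph{interval query} asks for the sum over all vertices on shortest paths between two given vertices. Kumabe proved that such queries can be answered in $O(\log^2 n)$ time with $O(n\log^2 n)$ space and $O(n\log^3 n)$ preprocessing time. We give a short proof of this theorem, which also lowers the preprocessing time to $O(n\log^2 n)$. The proof groups the halfspaces of the graph by size and splits each group into two chains. An interval query then reduces to ordinary range queries on these chains.
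\end{abstract}

\section{Introduction}

In a \emph{range query problem}, one preprocesses a set of weighted objects so that the total weight of a given range can be found quickly. When the weights lie in a semigroup, subtraction is unavailable, and the range has to be assembled from disjoint precomputed pieces. Nearly optimal solutions are classical for subarrays~\cite{AS,Yao}, paths in trees~\cite{Cha}, and boxes in grids~\cite{CR}.

Kumabe~\cite{Kum} posed the following problem, which contains the cases of trees and two-dimensional grids. Let $G$ be a finite connected graph with distance $d$. The \emph{interval} $I[u,v]$ consists of the vertices $z$ with $d(u,z)+d(z,v)=d(u,v)$. We call $G$ a \emph{median graph} if $|I[u,v]\cap I[v,w]\cap I[w,u]|=1$ for all vertices $u,v,w$, and \emph{cube-free} if it has no induced three-dimensional cube. Each vertex $z$ has a weight $p(z)$ in a commutative semigroup $(\mathcal S,\oplus)$. The \emph{interval query} $(u,v)$ asks for $p(I[u,v])=\bigoplus_{z\in I[u,v]}p(z)$. We prove the following.

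\begin{theorem}\label{thm:main}
For a cube-free median graph with $n$ vertices, one can deterministically build, in $O(n\log^2 n)$ time and space, a data structure that answers every interval query in $O(\log^2 n)$ time.
\end{theorem}

This is the main theorem of~\cite{Kum}, with one logarithmic factor removed from the preprocessing time. We work on a word RAM with $\Theta(\log n)$-bit words, where an element of $\mathcal S$ takes constant space and $\oplus$ takes constant time.

Kumabe's proof is the only earlier one we know. It builds on the recursive partition into fibers of Chepoi, Labourel and Ratel~\cite{CLR}. It cuts intervals into staircases along the boundary trees of the fibers, and locates the staircases by a case analysis of gates and imprints. Our proof uses none of these notions, and does not recurse on the graph. We take two textbook facts about median graphs (Lemma~\ref{lem:text}) and three general-purpose data structures (Lemma~\ref{lem:tools}) from the literature, and prove the rest.

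Several ingredients have a history. The description of vertices by families of halfspaces is due to Barth\'elemy and Constantin~\cite{BC}; for its version with pairwise crossing families, see~\cite{BCDK,BDH}. Chains of halfspaces serve as lattice coordinates in~\cite{Epp}, and are obtained from Dilworth's theorem for a single interval in~\cite{AOS}. Grouping by the logarithm of the size is the idea of the heavy-light decomposition of trees in the form of Harel and Tarjan~\cite{HT}. Kumabe applies heavy-light decomposition to boundary trees, whereas we apply the idea to all halfspaces at once. Halfspace sizes also guide the median algorithm of~\cite{BCCV} and the distance oracle of~\cite{BDH}. Our contribution is the chain decomposition of Lemma~\ref{lem:chain} and the resulting reduction to range queries.

\subsection{Algorithm Overview}

In a rooted tree, a vertex other than the root is named by the edge above it, and a path consists of $O(\log n)$ segments of heavy paths. We follow the same plan, with halfspaces in place of edges. In a rooted cube-free median graph, a vertex other than the root is named by one halfspace or by two crossing halfspaces. The names of the vertices of an interval are drawn from $O(\log n)$ segments of chains. Each pair of segments is a rectangle query. Only $O(\log n)$ of these rectangles need a range tree, and the others take constant time each.

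\section{Basic Tools for Median Graphs and Range Queries}\label{sec:prelim}

Throughout, $G$ is a cube-free median graph with $n\ge 2$ vertices. A \emph{halfspace} is a vertex set of the form $\{z: d(z,x)<d(z,y)\}$ for adjacent vertices $x,y$. The two facts below hold in every median graph.

\begin{lemma}[\cite{Mul}; see also \cite{BCh}]\label{lem:text}
(i) The complement of a halfspace is a halfspace, and $d(x,y)$ is the number of halfspaces that contain $x$ but not $y$.\\
(ii) Pairwise intersecting halfspaces have a common vertex.
\end{lemma}

Fix a root vertex $r$, and let $\HH$ be the family of halfspaces that avoid $r$. \emph{From now on, ``halfspace'' means a member of $\HH$.} For a vertex $z$, let $H(z)=\{h\in\HH: z\in h\}$, and let $M(z)$ be the family of inclusion-minimal members of $H(z)$. Lemma~\ref{lem:text}(i) gives
\begin{equation}\label{eq:dist}
d(x,y)=|H(x)\,\triangle\, H(y)|.
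\end{equation}
Two halfspaces \emph{cross} if they intersect and neither includes the other. A family $F\subseteq\HH$ is \emph{closed} if its members pairwise intersect and every halfspace including a member of $F$ belongs to $F$. The next lemma is well known, and we prove it for completeness.

\begin{lemma}\label{lem:basic}
(i) $z\in I[u,v]$ if and only if $H(u)\cap H(v)\subseteq H(z)\subseteq H(u)\cup H(v)$.\\
(ii) The map $z\mapsto H(z)$ is a bijection from the vertices onto the closed families.\\
(iii) No three halfspaces pairwise cross.\\
(iv) The map $z\mapsto M(z)$ is a bijection from the vertices onto the families consisting of no halfspace, one halfspace, or two crossing halfspaces.
\end{lemma}
\begin{proof}
(i) is immediate from~\eqref{eq:dist}.

(ii) The family $H(z)$ is closed, and it determines $z$ by~\eqref{eq:dist}. Given a closed family $F$, take the members of $F$ together with the complements of the members of $\HH\setminus F$. These sets pairwise intersect: two complements share $r$, and $h\in F$ meets the complement of $k\notin F$ because $h\not\subseteq k$. By Lemma~\ref{lem:text}(ii) they have a common vertex $z$, and $H(z)=F$.

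(iii) Suppose $h_1,h_2,h_3$ pairwise cross. Let $F$ be the family of halfspaces that properly include at least one of them; it contains none of the three. The eight families $F\cup Y$ with $Y\subseteq\{h_1,h_2,h_3\}$ are closed. By (ii) and~\eqref{eq:dist}, their vertices induce a cube, a contradiction.

(iv) A closed family is determined by its minimal members, which pairwise cross. Conversely, a pairwise crossing family $Y$ is the family of minimal members of a closed family, namely that of all halfspaces including a member of $Y$. Now use (ii) and (iii).
\end{proof}

We write $\vx{h}$ and $\vx{h,k}$ for the vertices $z$ with $M(z)=\{h\}$ and $M(z)=\{h,k\}$, respectively. Note that $M(r)=\emptyset$. By (iv), there are fewer than $n$ halfspaces and fewer than $n$ crossing pairs.

We adjoin an identity $0$ to $\mathcal S$, so that empty sums make sense. The following data structures are standard.

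\begin{lemma}\label{lem:tools}
Let $N=O(n)$.\\
(i) {\rm(\cite{AS,Yao})} An array of $N$ weights can be preprocessed in $O(N\log n)$ time and space so that the sum of any subarray takes $O(1)$ time.\\
(ii) A set of $N$ weighted points in the plane can be preprocessed in $O(N\log^2 n)$ time and space so that the sum over any axis-parallel rectangle takes $O(\log n)$ time.\\
(iii) {\rm(\cite{HMP})} A dictionary for $N$ keys of $O(\log n)$ bits, with $O(n)$ space and $O(1)$ lookup time, can be built deterministically in $O(n\log n)$ time.
\end{lemma}
\begin{proof}
We recall the constructions for (i) and (ii). For (i), index the array from zero. For each $s\le\log_2 N$, cut it into blocks of length $2^s$, and store all prefix and suffix sums of the blocks. If $i<j$ and $s$ is the highest bit in which they differ (read from a table), then $[i,j]$ is a suffix of one such block followed by a prefix of the next.

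For (ii), build a layered range tree~\cite[Section~5.6]{BCKO} in $O(N\log n)$ time. It keeps the points in arrays of total length $O(N\log n)$. Given a rectangle, it finds in $O(\log n)$ time $O(\log n)$ subarrays that partition the points in the rectangle. Apply (i) to each of its arrays.
\end{proof}

\section{Outline and Organization}

Section~\ref{sec:chain} partitions $\HH$ into chains so that each $H(z)$ meets $O(\log n)$ of them. Section~\ref{sec:interval} describes an interval by segments of these chains, and Section~\ref{sec:query} computes the sum from that description. The preprocessing, which needs only graph searches and sorting besides Lemma~\ref{lem:tools}, is given in Appendix~\ref{sec:construction}.

\section{The Chain Decomposition of the Halfspaces}\label{sec:chain}

A \emph{chain} $C$ is a sequence of halfspaces $C_1\supsetneq C_2\supsetneq\cdots$. A \emph{segment} of $C$ is a possibly empty set of consecutive members. The \emph{level} of a halfspace $h$ is $\ell(h)=\lfloor\log_2|h|\rfloor$, so there are $O(\log n)$ levels. The following lemma is the key to the algorithm.

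\begin{lemma}\label{lem:chain}
The family $\HH$ can be partitioned into chains, each consisting of halfspaces of one level, so that every $H(z)$ meets at most four chains of each level.
\end{lemma}
\begin{proof}
Call a halfspace a \emph{leader} if no other halfspace of its level includes it. Assign each halfspace to one leader of its level that includes it. The halfspaces assigned to a leader form its \emph{group}.

In a group of level $i$, all members have at least $2^i$ vertices and lie inside the leader, which has fewer than $2^{i+1}$. Hence they pairwise intersect, and any two incomparable members cross. By Lemma~\ref{lem:basic}(iii), the group has no three pairwise incomparable members. By Dilworth's theorem~\cite{Dil}, it splits into at most two chains.

If a group meets $H(z)$, then its leader contains $z$. The leaders of one level that contain $z$ pairwise cross, so there are at most two of them. Their groups give at most four chains.
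\end{proof}

From now on, ``chain'' means a chain of this partition, and $\ell(C)$ is the level of the members of $C$. The set $H(z)\cap C$ is a prefix of $C$; let $x_C(z)$ be its length. The \emph{label} of $z$ is a table that lists, for each level, the at most four pairs $(C,x_C(z))$ with $x_C(z)>0$. We store all labels, and for each halfspace $h$ we store its chain, its position in the chain, and $\vx h$. Then we can test inclusion between halfspaces in constant time, since
\begin{equation}\label{eq:test}
h\subseteq C_i \iff C_i\in H(\vx h)\iff x_C(\vx h)\ge i .
\end{equation}

As an aside, \eqref{eq:dist} becomes $d(u,v)=\sum_C|x_C(u)-x_C(v)|$. So these are distance labels of $O(\log^2 n)$ bits, decodable in $O(\log n)$ time. The labels of~\cite{CLR} have $O(\log^3 n)$ bits and are decoded in constant time.

\section{Decomposing Intervals into Segments of Chains}\label{sec:interval}

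Fix a query $(u,v)$. Let $A=H(u)\cap H(v)$, and let $B$ be the family of minimal members of $A$. As $A$ is closed, $|B|\le 2$. Put
\[
Q=\bigl(H(u)\,\triangle\,H(v)\bigr)\cup B .
\]
In other words, $Q$ is $H(u)\cup H(v)$ with the non-minimal members of $A$ removed. We first express the interval in terms of $Q$.

\begin{lemma}\label{lem:interval}
The interval $I[u,v]$ consists of exactly the following vertices:\\
(a) the root $r$, if $B=\emptyset$;\\
(b) the vertices $\vx h$ such that $h\in Q$ and every member of $B$ includes $h$;\\
(c) the vertices $\vx{h,k}$ such that $h,k\in Q$ cross.
\end{lemma}
\begin{proof}
We use Lemma~\ref{lem:basic}(i). If $z\in I[u,v]$, then $A\subseteq H(z)\subseteq H(u)\cup H(v)$. A member of $M(z)$ that lies in $A$ is then minimal in $A$, and so $M(z)\subseteq Q$.

Conversely, assume $M(z)\subseteq Q$. Then $H(z)\subseteq H(u)\cup H(v)$, so $z\in I[u,v]$ if and only if $B\subseteq H(z)$. For $z=r$ and $z=\vx h$, this is the condition in (a) and (b), respectively. It remains to show that it always holds for $z=\vx{h,k}$.

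Let $g\in B$. It intersects $h$, because $g$ contains both $u$ and $v$, and $h$ contains at least one of them. Also, $h$ does not properly include $g$, since $h$ would then be a non-minimal member of $A$. Thus either $h\subseteq g$ or $h$ crosses $g$, and likewise for $k$. By Lemma~\ref{lem:basic}(iii), $h$ and $k$ cannot both cross $g$. So $g$ includes one of them, and $g\in H(z)$.
\end{proof}

Write $Q_C=Q\cap C$, and call a chain $C$ \emph{active} if $Q_C\neq\emptyset$.

\begin{lemma}\label{lem:segments}
At most eight chains of each level are active. Each $Q_C$ is a segment of $C$, and it is a prefix if $A\cap C=\emptyset$. We can find $B$ and all nonempty $Q_C$ in $O(\log^2 n)$ time.
\end{lemma}
\begin{proof}
An active chain occurs in the label of $u$ or of $v$, which gives the first claim. Let $a\le b$ be the two numbers $x_C(u)$ and $x_C(v)$. Then $A\cap C=\{C_1,\dots,C_a\}$, and $Q_C$ consists of $C_{a+1},\dots,C_b$, together with $C_a$ if $a>0$ and $C_a\in B$. The members of $B$ are the minimal ones among the $O(\log n)$ halfspaces $C_a$ with $a>0$. We find them by applying~\eqref{eq:test} to all pairs.
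\end{proof}

\section{Query Processing}\label{sec:query}

\subsection{Query Processing for Two Segments}

Let $p(h,k)=p(\vx{h,k})$ if $h$ and $k$ cross, and $p(h,k)=0$ otherwise. For segments $\sigma$ and $\tau$, put $p(h,\tau)=\bigoplus_{k\in\tau}p(h,k)$ and $p(\sigma,\tau)=\bigoplus_{h\in\sigma}p(h,\tau)$.

\begin{lemma}\label{lem:pairs}
Given the chains and the crossing pairs, we can build in $O(n\log^2 n)$ time and space a data structure that, for segments $\sigma\subseteq C$ and $\tau\subseteq D$ of distinct chains, returns $p(\sigma,\tau)$\\
(i) in $O(\log n)$ time in general, and\\
(ii) in $O(1)$ time if $\ell(C)>\ell(D)$ and $\tau$ is a prefix of $D$.
\end{lemma}
\begin{proof}
(i) For each pair of chains $(C,D)$, consider the points $(i,j)$ such that $C_i$ crosses $D_j$, with weights $p(C_i,D_j)$. There are fewer than $2n$ points in total, and we distribute them to their pairs by sorting. Apply Lemma~\ref{lem:tools}(ii) to each nonempty point set, and keep the results in a dictionary with keys $(C,D)$. Then $p(\sigma,\tau)$ is one rectangle query, or $0$ if the key is absent.

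(ii) Assume $\ell(C)>\ell(D)$, and let $X_j$ be the set of members of $C$ that cross $D_j$. A member $h$ of $C$ is larger than $D_j$, so $h\in X_j$ if and only if $h$ intersects $D_j$ and does not include it. The members that intersect $D_j$ form a prefix of $C$, and so do those that include $D_j$. Hence $X_j$ is a segment. Moreover, if $h$ intersects $D_{j+1}$ without including it, then the same is true of $D_j\supseteq D_{j+1}$. Hence
\[
X_1\supseteq X_2\supseteq\cdots .
\]
Let $\tau=D_{\le j}=\{D_1,\dots,D_j\}$. A halfspace $h\in C\setminus X_1$ crosses no member of $D$. A halfspace $h\in C\setminus X_j$ crosses no member after $D_j$, so $p(h,\tau)=p(h,D)$. Therefore
\begin{equation}\label{eq:prefix}
p(\sigma,\tau)=\Bigl(\bigoplus_{h\in\sigma\cap X_j}p(h,D_{\le j})\Bigr)\oplus\Bigl(\bigoplus_{h\in(\sigma\cap X_1)\setminus X_j}p(h,D)\Bigr).
\end{equation}
For each pair $(C,D_j)$ with $\ell(C)>\ell(D)$ and $X_j\ne\emptyset$, store in a dictionary the ends of $X_j$ and two arrays indexed by $h\in X_j$, holding $p(h,D_{\le j})$ and $p(h,D)$. The positions correspond to distinct crossing pairs, so the arrays have total length $O(n)$. We fill them by sorting the crossing pairs and taking, for each $h$, running sums along each chain. We preprocess them by Lemma~\ref{lem:tools}(i). The first sum in~\eqref{eq:prefix} is over one subarray stored for $(C,D_j)$, and the second is over at most two subarrays stored for $(C,D_1)$.
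\end{proof}

\subsection{Assembling the Answer}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We store the labels, the data structure of Lemma~\ref{lem:pairs}, and, for each chain $C$, the array $p(\vx{C_1}),p(\vx{C_2}),\dots$ preprocessed by Lemma~\ref{lem:tools}(i). By Appendix~\ref{sec:construction}, all of this takes $O(n\log^2 n)$ time and space.

Given a query, we find $B$ and the segments $Q_C$ of the $O(\log n)$ active chains by Lemma~\ref{lem:segments}. We then add up the three kinds of vertices in Lemma~\ref{lem:interval}. By Lemma~\ref{lem:basic}(iv), no vertex is counted twice.

Kind (a) takes constant time. For kind (b), the members of $Q_C$ included in every member of $B$ form a suffix of $Q_C$. We locate it by binary search using~\eqref{eq:test}, and sum over it with the array of $C$. This takes $O(\log n)$ time per active chain.

Crossing halfspaces lie in different chains. So kind (c) contributes the sum of $p(Q_C,Q_D)$ over the $O(\log^2 n)$ unordered pairs of distinct active chains. Name each pair so that $\ell(C)\ge\ell(D)$. Let $t$ be the smallest level of a member of $B$, with $t=\infty$ if $B=\emptyset$. There are three cases.
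\begin{enumerate}
\item \emph{$\ell(D)>t$.} We skip the pair, as it contributes $0$. Indeed, if $h\in Q_C$ crossed $k\in Q_D$, then $\vx{h,k}$ would lie in $I[u,v]$. Every member of $B$ would then include $h$ or $k$, giving $t\ge\ell(D)$.
\item \emph{$\ell(D)<t$ and $\ell(D)<\ell(C)$.} All members of $A$ have level at least $t$, so $A\cap D=\emptyset$ and $Q_D$ is a prefix. Lemma~\ref{lem:pairs}(ii) handles the pair in $O(1)$ time.
\item \emph{Otherwise,} $\ell(D)=t$ or $\ell(D)=\ell(C)$. There are only $O(\log n)$ such pairs, since each level has at most eight active chains. Lemma~\ref{lem:pairs}(i) handles each in $O(\log n)$ time.
\end{enumerate}
The total query time is $O(\log^2 n)$.
\end{proof}

\appendix
\section{Construction}\label{sec:construction}

We compute the crossing pairs, the chains and the labels from $G$ in $O(n\log n)$ time. Halfspaces are represented by integer names, never as vertex sets.

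A \emph{predecessor} of $z$ is a neighbor closer to $r$. By~\eqref{eq:dist} and Lemma~\ref{lem:basic}(ii), the predecessors of $z$ are the vertices $y$ with $H(y)=H(z)\setminus\{h\}$ for some $h\in M(z)$. We \emph{mark} the edge $yz$ with this $h$. Every edge is of this form, so $G$ has fewer than $2n$ edges.

\begin{enumerate}
\item \emph{Marks} (as in~\cite{BCCV}). Process the vertices in breadth-first order from $r$. If $z$ has one predecessor, then $z=\vx h$ for some $h$. As $z$ is the unique vertex of $h$ nearest to $r$, we create a new name for $h$. If $z$ has two predecessors $y_1,y_2$, let $h_i$ denote the mark of $y_iz$. Then $y_1$ and $y_2$ have exactly one common predecessor $w$, given by $H(w)=H(z)\setminus\{h_1,h_2\}$. We read $h_1$ from the edge $wy_2$ and $h_2$ from $wy_1$. This gives every $M(z)$, and hence every crossing pair.

\item \emph{Sizes.} In a breadth-first tree, the marks on the path from $r$ to $z$ are the members of $H(z)$, each appearing once. So $|h|$ is the sum of the sizes of the subtrees below the tree edges marked $h$.

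\item \emph{Groups.} Process the halfspaces $h$ by decreasing size, and let $y$ be the predecessor of $\vx h$. The halfspaces properly including $h$ are the members of $H(y)$, and each of these includes a member of $M(y)$. So $h$ is a leader if no member of $M(y)$ has level $\ell(h)$. Otherwise we put $h$ in the group of such a member.

\item \emph{Chains.} By the proof of Lemma~\ref{lem:chain}, the crossing pairs inside a group form a bipartite graph. We two-color it by a graph search. Two members of the same color intersect and do not cross, so each color class, sorted by size, is a chain.

\item \emph{Labels.} The label of $r$ is empty. In breadth-first order, the label of $z$ is a copy of that of a predecessor $y$, with $x_C$ increased by one for the chain $C$ containing the mark of $yz$.
\end{enumerate}

Each step takes $O(n\log n)$ time, and so does preprocessing the arrays $p(\vx{C_1}),p(\vx{C_2}),\dots$. Together with Lemma~\ref{lem:pairs}, the whole construction takes $O(n\log^2 n)$ time and space.

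\end{document}
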